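# A short proof of Cavallina's perturbation theorems for the Bernoulli and two-phase Serrin problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cavallina proved that the exterior Bernoulli problem and the two-phase Serrin problem have a locally unique, nearly spherical free boundary when the given core is a small Lipschitz deformation of a ball. We prove both theorems by one short argument, in which the parameter of the implicit function theorem is a linear operator rather than a shape. The proof needs no shape calculus, and it uses regularity theory only for the Laplacian in the unit ball. It also removes every regularity assumption on the core.

## 1. Introduction

Fix $N\ge2$, radii $0<R<a<1$, an integer $m\ge2$ and $\alpha\in(0,1)$. Write $B_\rho=\{|x|<\rho\}\subset\mathbb R^N$, $S=\partial B_1$, and $x=r\theta$ with $\theta\in S$. Let $\mathcal G\subset C^{m,\alpha}(S)$ and $\mathcal H\subset C^{m-1,\alpha}(S)$ be the subspaces of functions with mean zero. For small $g\in\mathcal G$ put
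$$\Omega_g=\{r\theta:\ 0\le r<1+g(\theta)\}.$$

Given a measurable core $D$ and a bounded domain $\Omega\supset\overline D$, consider one of the Dirichlet problems
$$\Delta u=0\ \text{ in }\Omega\setminus\overline D,\qquad u=1\ \text{ on }\overline D,\qquad u=0\ \text{ on }\partial\Omega,\tag{B}$$
$$-\operatorname{div}(\sigma_D\nabla u)=1\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega.\tag{T}$$
In (T), $\sigma_D$ equals a constant $\sigma_c>0$ on $D$ and equals $1$ elsewhere. Each problem has a unique weak solution $u\in H^1_0(\Omega)$. In (B), the condition on $\overline D$ means that $u-\zeta\in H^1_0(\Omega\setminus\overline D)$ for $\zeta\in C_c^\infty(\Omega)$ equal to $1$ near $\overline D$. For Lipschitz $D$ this is the usual boundary condition.

We call the pair $(D,\Omega)$ a *solution* if $\partial_nu$ is constant on $\partial\Omega$. This is the Bernoulli problem in case (B) and the two-phase Serrin problem in case (T). In case (T) we assume throughout that $\sigma_c\ne s(k)$ for all integers $k\ge1$, where
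$$s(k)=\frac{k(N+k-1)-(N+k-2)(k-1)R^{2-N-2k}}{k(N+k-1)+k(k-1)R^{2-N-2k}}.$$

### Known results

Cavallina and Yachimura [CY] found the values $s(k)$ and treated (T) for cores that are $C^{2,\alpha}$-close to $B_R$. The two main theorems of Cavallina [C1] allow Lipschitz cores. To state them, let $\mathcal F$ be the Banach space of Lipschitz vector fields on $\mathbb R^N$ that vanish outside $B_a$, and put $D_f=(\mathrm{id}+f)(B_R)$.

**Theorem A** (Cavallina [C1]). *In both cases, for every sufficiently small $f\in\mathcal F$ there is $g\in\mathcal G$ such that $(D_f,\Omega_g)$ is a solution. This solution is unique in a neighbourhood of $(0,0)\in\mathcal F\times\mathcal G$.*

The later paper [C2] gives a general framework and applies it to arbitrary nondegenerate solutions of the two-phase problem. It again uses Lipschitz deformations and shape derivatives, and it refers to [C1] for the key differentiability lemma. For the Bernoulli problem with a prescribed constant there is also the much deeper variational theory of Alt and Caffarelli [AC], which we do not use. I know of no earlier proof of Theorem A simpler than that of [C1].

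### What is new

The main contribution is the proof in Section 2. It gives a stronger statement, which I have not found in the literature. Put
$$\delta(D)=\begin{cases}\inf\{\varepsilon>0:\ B_{R-\varepsilon}\subset D\subset B_{R+\varepsilon}\}&\text{in case (B)},\\ |D\,\triangle\,B_R|&\text{in case (T)}.\end{cases}$$

**Theorem 1.** *In both cases there are $\varepsilon,\eta>0$ with the following property. For every measurable $D\subset B_a$ with $\delta(D)<\varepsilon$, there is exactly one $g=g(D)\in\mathcal G$ with $\|g\|<\eta$ such that $(D,\Omega_g)$ is a solution. Moreover, $g(D)\to0$ in $\mathcal G$ as $\delta(D)\to0$.*

Theorem A follows at once. If $\operatorname{Lip}f<1$, then $\mathrm{id}+f$ is a homeomorphism of $\mathbb R^N$ that fixes the complement of $B_a$ and moves points by at most $\|f\|_\infty$. Hence $D_f\subset B_a$ and $\delta(D_f)\le C\|f\|_\infty$.

As in [CY, C1], we apply the implicit function theorem to the normal derivative and use spherical harmonics to check injectivity. The technical parts of [C1] are removed as follows.

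1. The central step of [C1] is joint differentiability in $(f,g)$. It requires gluing two deformations of different regularity, and a second implicit function argument in mixed Sobolev–Hölder spaces. We never deform the core. It enters only through a linear operator $P_D$, and we need only that $P_D\to P_{B_R}$.
2. The linearization in [C1] uses shape derivatives, which for (T) are taken from earlier papers. We subtract the radial solution *before* changing variables. The change of variables then contributes only a quadratic term, and the linearization can be read off.
3. The Hölder–Sobolev bootstrap for surjectivity is replaced by the Fredholm alternative, as in [C2].

The individual tools are standard. The change of variables is of Hanzawa type, and the subtraction plays the role of Alinhac's "good unknown". Lemma 1 uses the usual compactness argument for stability of Dirichlet problems (see [HP, Chapter 3]).

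Section 3 is not needed for Theorems A and 1. It recovers the first-order expansions that [C1] gives as corollaries.

### Classical facts used

Fix $b\in(a,1)$ and let $K=\{b\le|x|\le1\}$. Besides basic functional analysis, we use three facts about the Laplacian in the unit ball; see [GT, Chapters 6 and 8] and [ADN].

* **(E1)** The map $z\mapsto(\Delta z,z|_S)$ is an isomorphism from $C^{m,\alpha}(\overline B_1)$ onto $C^{m-2,\alpha}(\overline B_1)\times C^{m,\alpha}(S)$.
* **(E2)** For each $h\in C^{m-1,\alpha}(S)$ there is exactly one harmonic $z\in C^{m,\alpha}(\overline B_1)$ with $\partial_rz+z=h$ on $S$.
* **(E3)** If $z\in H^1_0(B_1)$ is harmonic in $\{a<|x|<1\}$, then $z$ is smooth on $K$, and $\|z\|_{C^j(K)}\le C_j\|z\|_{L^2(B_1)}$ for every $j$.

## 2. Proof of Theorem 1

We treat the two cases together, with the following notation.

| | $\kappa$ | $\sigma_D$ | $V_D$ | $U(r)$ | $\mu=U''(1)/U'(1)$ |
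|---|---|---|---|---|---|
| (B) | $0$ | $1$ | $H^1_0(B_1\setminus\overline D)$ | $\dfrac{r^{2-N}-1}{R^{2-N}-1}$ | $1-N$ |
| (T) | $1$ | as above | $H^1_0(B_1)$ | $\dfrac{1-r^2}{2N}$ | $1$ |

In case (B) with $N=2$, take $U=\log r/\log R$. Functions in $V_D$ are extended by zero. The radial function $U$ satisfies $-\Delta U=\kappa$ for all $r>0$. On $K$ it is the solution of the Dirichlet problem for the pair $(B_R,B_1)$.

Fix a smooth function $\chi(r)$ that equals $0$ near $[0,b]$ and equals $1$ near $r=1$.

### Step 1. The core as an operator

Let $X=C^{m,\alpha}(K)$, and let $E$ be the Banach space of triples
$$d=(t,F,\varphi)\in\mathbb R\times C^{m-2,\alpha}(\overline B_1)\times C^{m,\alpha}(S)\quad\text{with }F=0\text{ on }B_b.$$
Put $\ell_d=t(1-\chi)+\chi\,\varphi(\theta)$. For measurable $D\subset B_a$, the Lax–Milgram theorem gives a unique $z=z_D(d)$ such that
$$z\in\ell_d+V_D,\qquad\int_{B_1}\sigma_D\nabla z\cdot\nabla\psi=\int_{B_1}(\kappa t+F)\psi\quad\text{for all }\psi\in V_D.\tag{1}$$
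For $t=1$, this is (B) or (T) in the *unit ball*, with an extra source $F$ and boundary values $\varphi$. The solution is linear in $d$. By Poincaré's inequality in $B_1$,
$$\|z_D(d)\|_{H^1}\le C\big(|t|+\|F\|_{C^0}+\|\varphi\|_{C^1}\big),\tag{2}$$
with $C$ independent of $D$. Define
$$P_Dd=z_D(d)|_K,\qquad P_0=P_{B_R}.$$
Note that $P_0(1,0,0)=U$.

**Lemma 1.** *Each $P_D$ belongs to $\mathcal L(E,X)$, and $\|P_D-P_0\|\to0$ as $\delta(D)\to0$.*

*Proof.* For any two cores $D,D'\subset B_a$, fact (E3) applies to $z_D(d)-z_{D'}(d)$. Hence
$$\|P_Dd-P_{D'}d\|_{C^j(K)}\le C_j\|z_D(d)-z_{D'}(d)\|_{L^2}\quad\text{for every }j.\tag{3}$$
The operator $P_\emptyset$ is bounded by (E1). So $P_D$ is bounded by (2) and (3).

Now let $\delta(D_i)\to0$ and $\|d_i\|_E\le1$. By (3), it suffices to show that $z_{D_i}(d_i)-z_{B_R}(d_i)\to0$ in $L^2$ along a subsequence. By Arzelà–Ascoli we may assume that $d_i\to d\in E$ in the norm on the right of (2). Then $z_{B_R}(d_i)\to z_{B_R}(d)$ in $H^1$. By (2) and Rellich's theorem, we may also assume that $z_{D_i}(d_i)\to z$ weakly in $H^1$ and strongly in $L^2$. We pass to the limit in (1).

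* In case (T), $V_D$ is fixed, and $\sigma_{D_i}\nabla\psi\to\sigma_{B_R}\nabla\psi$ in $L^2$ for every $\psi$.
* In case (B), the function $z-\ell_d\in H^1_0(B_1)$ vanishes a.e. on $B_R$, so it lies in $V_{B_R}$. Each $\psi\in C_c^\infty(B_1\setminus\overline B_R)$ lies in $V_{D_i}$ for large $i$, and these $\psi$ are dense in $V_{B_R}$.

In both cases $z$ solves (1) for the core $B_R$ and the datum $d$. Thus $z=z_{B_R}(d)$, as required. ∎

### Step 2. A formula for the normal derivative

For small $g\in\mathcal G$, the map
$$\Phi_g(r\theta)=\big(r+\chi(r)g(\theta)\big)\theta$$
is a $C^{m,\alpha}$ diffeomorphism of $\overline B_1$ onto $\overline\Omega_g$, equal to the identity near $\overline B_b$. Let $M$ be the inverse transpose of its Jacobian matrix. For $w\in X$ put
$$Q_gw=\big(\Delta(w\circ\Phi_g^{-1})\big)\circ\Phi_g-\Delta w=\sum_{i,j,l}M_{ij}\,\partial_j(M_{il}\,\partial_lw)-\Delta w.$$
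This vanishes near $\partial B_b$, and we extend it by zero to $B_b$. The Jacobian matrix is affine in $g$, and inversion is smooth in the Banach algebra of $C^{m-1,\alpha}(K)$ matrices. Therefore
$$g\mapsto Q_g\in\mathcal L\big(X,C^{m-2,\alpha}(\overline B_1)\big)$$
is smooth, and $Q_0=0$.

Write $U(1+g)$ for the function $\theta\mapsto U(1+g(\theta))$, and put
$$j_g=\big(1+(1+g)^{-2}|\nabla_Sg|^2\big)^{1/2}.$$
The functions $U(1+g),\,U'(1+g)\in C^{m,\alpha}(S)$ and $j_g\in C^{m-1,\alpha}(S)$ are given by convergent power series in these Banach algebras. So they too depend smoothly on small $g$.

Now let $P$ be *any* operator near $P_0$ in $\mathcal L(E,X)$. Consider the equation
$$U+w=P\big(1,\;Q_gw,\;-U(1+g)\big)\tag{4}$$
for $w\in X$. It is affine in $w$, and $Q_g$ is small. Hence it has the unique solution
$$W(g,P)=\big[I-P(0,Q_g\,\cdot\,,0)\big]^{-1}\big[P(1,0,-U(1+g))-U\big],$$
which is a smooth function of $(g,P)$ near $(0,P_0)$.

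**Lemma 2.** *Let $(g,P_D)$ be near $(0,P_0)$, and let $u$ solve (B) or (T) for the pair $(D,\Omega_g)$. Then $u$ is $C^{m,\alpha}$ up to $\partial\Omega_g$, and*
$$(\partial_nu)\circ\Phi_g=j_g\,\big(U'(1+g)+\partial_rW(g,P_D)\big)\quad\text{on }S.$$

*Proof.* Put $w=W(g,P_D)$ and $z=z_D(1,Q_gw,-U(1+g))$. By (4), $z=U+w$ on $K$. There we have $-\Delta z=\kappa+Q_gw$ and $-\Delta U=\kappa$, so $\Delta w+Q_gw=0$. This says that $w\circ\Phi_g^{-1}$ is harmonic. Also $w=-U(1+g)$ on $S$, because $U(1)=0$. Define
$$\tilde u=z\ \text{ on }B_b,\qquad\tilde u=U+w\circ\Phi_g^{-1}\ \text{ on }\Phi_g(K).$$
On $\Phi_g(K)$ this function is $C^{m,\alpha}$, satisfies $-\Delta\tilde u=\kappa$, and vanishes on $\partial\Omega_g$. In a neighbourhood of $\overline B_b$ we have $\tilde u=z$ and $Q_gw=0$. So there, by (1), $\tilde u$ satisfies the required equation and, in case (B), the condition on $\overline D$. By uniqueness of weak solutions, $\tilde u=u$.

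Since $\chi=1$ near $r=1$, we get $(\partial_ru)\circ\Phi_g=U'(1+g)+\partial_rw$ on $S$. Finally, on $\partial\Omega_g$ the gradient of $u$ is normal and $n\cdot\theta=1/j_g$. Hence $\partial_nu=j_g\,\partial_ru$. ∎

Let $\Pi$ subtract from a function on $S$ its mean. Define the smooth $\mathcal H$-valued map
$$\Psi(g,P)=\Pi\Big[j_g\big(U'(1+g)+\partial_rW(g,P)|_S\big)\Big].$$
By Lemma 2, $(D,\Omega_g)$ is a solution if and only if $\Psi(g,P_D)=0$.

### Step 3. The linearization

For $P=P_0$, equation (4) reads $w=P_0(0,Q_gw,-U(1+g))$. Thus $W(0,P_0)=0$ and $\Psi(0,P_0)=0$. It follows that $W(g,P_0)=O(\|g\|)$ and $Q_gW(g,P_0)=O(\|g\|^2)$. Therefore
$$W(g,P_0)=-U'(1)\,P_0(0,0,g)+O(\|g\|^2).$$
Since $j_g=1+O(\|g\|^2)$, we obtain
$$\partial_g\Psi(0,P_0)=-U'(1)\,\Pi(\Lambda-\mu),\qquad\text{where }\ \Lambda\varphi=\partial_rP_0(0,0,\varphi)|_S.\tag{5}$$
Here $U'(1)\ne0$, and $\Lambda:C^{m,\alpha}(S)\to C^{m-1,\alpha}(S)$ is the Dirichlet-to-Neumann map of the concentric configuration.

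**Lemma 3.** *The operator $\Lambda-\mu$ is an isomorphism from $\mathcal G$ onto $\mathcal H$.*

*Proof.* Define $\Lambda_\emptyset$ in the same way from $P_\emptyset$. By (E2), $\Lambda_\emptyset+1$ is an isomorphism $C^{m,\alpha}(S)\to C^{m-1,\alpha}(S)$. By (2) and (3), it differs from $\Lambda-\mu$ by an operator that is bounded into $C^{m,\alpha}(S)$, hence compact into $C^{m-1,\alpha}(S)$. So $\Lambda-\mu$ is Fredholm of index zero.

Write $z_\varphi=z_{B_R}(0,0,\varphi)$. Testing (1) with $z_\psi-\chi\psi$ and integrating by parts on $K$ gives
$$\int_S\psi\,\Lambda\varphi=\int_{B_1}\sigma_{B_R}\nabla z_\varphi\cdot\nabla z_\psi.$$
Thus $\Lambda$ is symmetric. It maps constants to constants by rotation invariance, so it also preserves mean zero. Hence $\Lambda-\mu:\mathcal G\to\mathcal H$ has index zero, and it remains to prove injectivity.

Let $Y$ be a spherical harmonic of degree $k\ge1$. Put
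$$\tau_k=-1\ \text{ in case (B)},\qquad\tau_k=\frac{k(1-\sigma_c)}{k\sigma_c+k+N-2}\ \text{ in case (T)},\qquad q_k=\tau_kR^{2k+N-2}.$$
Then $|q_k|<1$, and
$$z_Y=\frac{Y(\theta)}{1+q_k}\times\begin{cases}(1+\tau_k)\,r^k,&r\le R,\\ r^k+q_k\,r^{2-N-k},&R\le r\le1.\end{cases}\tag{6}$$
Indeed, the right side is continuous, is harmonic off $\partial B_R$, and equals $Y$ on $S$. In case (B) it vanishes on $B_R$. In case (T) its flux across $\partial B_R$ is continuous, because $\sigma_ck(1+\tau_k)=k-(k+N-2)\tau_k$.

Differentiating (6) at $r=1$ gives
$$(\Lambda-\mu)Y=\frac{\beta_k}{1+q_k}\,Y,\qquad\beta_k=k-\mu-(k+N-2+\mu)\,q_k.\tag{7}$$
In case (B),
$$\beta_k=k+N-1+(k-1)R^{2k+N-2}>0.$$
In case (T),
$$(k\sigma_c+k+N-2)R^{2-N-2k}\,\beta_k=\big[k(N+k-1)+k(k-1)R^{2-N-2k}\big]\big(\sigma_c-s(k)\big)\ne0.$$
By the symmetry of $\Lambda$, any $g\in\mathcal G$ with $(\Lambda-\mu)g=0$ is therefore orthogonal to all spherical harmonics. So $g=0$. ∎

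### Step 4. Conclusion

By (5) and Lemma 3, the implicit function theorem applies to $\Psi$ at $(0,P_0)$. It gives $\eta>0$ and a smooth map $\Gamma$, defined near $P_0$ in $\mathcal L(E,X)$, with $\Gamma(P_0)=0$. For each $P$ in its domain, $\Gamma(P)$ is the unique zero of $\Psi(\cdot,P)$ with norm less than $\eta$.

By Lemma 1, $P_D$ lies in the domain of $\Gamma$ when $\delta(D)$ is small. By Lemma 2, $g(D)=\Gamma(P_D)$ is then the unique $g$ with $\|g\|<\eta$ for which $(D,\Omega_g)$ is a solution. Lemma 1 also gives $g(D)\to0$ as $\delta(D)\to0$. This proves Theorem 1, and with it Theorem A. ∎

## 3. Supplement: the first-order term for Lipschitz cores

The expansion of $g(D_f)$ concerns a derivative in $f$, so in this section we do deform the core. The computation is the classical one behind Hadamard's formula.

**Proposition 2.** *The map $f\mapsto g(D_f)\in\mathcal G$ is smooth near $0\in\mathcal F$. Its derivative $\dot g$ at $0$ in the direction $f$ is determined by*
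$$\int_S\dot g\,Y=\gamma_k\int_S\big(f(R\theta)\cdot\theta\big)Y,\qquad\gamma_k=-\frac{U'(R)}{U'(1)}\cdot\frac{(2k+N-2)\,\tau_k\,R^{k+N-2}}{\beta_k},$$
*for every spherical harmonic $Y$ of degree $k\ge1$.*

*Proof.* Write $\sigma=\sigma_{B_R}$ and $V=V_{B_R}$. Let $f'$ be the Jacobian matrix of $f$, and put
$$J_f=\det(I+f'),\qquad A_f=J_f\,(I+f')^{-1}(I+f')^{-T}.$$
The function $Z_fd=z_{D_f}(d)\circ(\mathrm{id}+f)$ lies in $\ell_d+V$ and satisfies
$$\int_{B_1}\sigma A_f\nabla(Z_fd)\cdot\nabla\psi=\int_{B_1}(\kappa tJ_f+F)\psi\qquad(\psi\in V).\tag{8}$$
The coefficients are smooth $L^\infty$-valued functions of $f$, and operator inversion is smooth. So $f\mapsto Z_f\in\mathcal L(E,H^1(B_1))$ is smooth.

The operator $Z_f-Z_0$ takes values in the closed subspace of $H^1_0(B_1)$ described in (E3). On that subspace, restriction to $K$ is bounded into $X$. Since $P_{D_f}d=(Z_fd)|_K$, both $P_{D_f}$ and $g(D_f)=\Gamma(P_{D_f})$ are smooth in $f$.

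Let $v=Z_0(1,0,0)$, and let $\dot v\in V$ be the derivative of $Z_f(1,0,0)$ at $0$ in the direction $f$. We have $\Psi(0,P)=\Pi\,\partial_rP(1,0,0)|_S$. Differentiating $\Psi(g(D_f),P_{D_f})=0$ therefore gives
$$U'(1)(\Lambda-\mu)\dot g=\Pi\,\partial_r\dot v|_S.\tag{9}$$

Put $z=z_Y$. Differentiate (8) for $d=(1,0,0)$ and take $\psi=z-\chi Y$. We have $\int\sigma\nabla\dot v\cdot\nabla z=0$, and $\chi Y$ vanishes on the support of $f$. Hence
$$\int_SY\,\partial_r\dot v=\int_{B_1}T:f',$$
where
$$T=(\sigma\nabla v\cdot\nabla z-\kappa z)I-\sigma(\nabla v\otimes\nabla z+\nabla z\otimes\nabla v).$$
Off $\partial B_R$ we have $\operatorname{div}T=0$, because $-\sigma\Delta v=\kappa$ and $\Delta z=0$. Since $v$ is radial,
$$T\theta=-\kappa z\,\theta-\sigma\,\partial_rv\,\nabla z.$$
Both $z$ and its tangential gradient are continuous across $\partial B_R$. In case (T), $\sigma\partial_rv=U'(R)$ on both sides. In case (B), this holds on the outer side, and $z=0$ inside. So in both cases the divergence theorem gives
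$$\int_SY\,\partial_r\dot v=U'(R)\int_{\partial B_R}(f\cdot\theta)\,[\partial_rz],$$
where $[\,\cdot\,]$ is the outer value minus the inner value. By (6),
$$[\partial_rz]=-\frac{(2k+N-2)\,\tau_kR^{k-1}}{1+q_k}\,Y.$$
Pairing (9) with $Y$ and using (7) gives the stated value of $\gamma_k$. ∎

Explicitly, in case (B),
$$\gamma_k=\frac{(2k+N-2)R^{k-1}}{k+N-1+(k-1)R^{2k+N-2}},$$
and in case (T),
$$\gamma_k=\frac{(2k+N-2)(\sigma_c-1)\,k\,R^{1-k}}{k(k+N-1)(\sigma_c-1)+(k-1)(k\sigma_c+k+N-2)R^{2-N-2k}}.$$
The second formula agrees with [CY, C1]. The first agrees with the arXiv version of [C1], except that the coefficient printed there has an extra factor $R$. Both formulas above give $\gamma_1=1$, as translation invariance requires.
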